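\documentclass[11pt]{article}
\usepackage[margin=1.05in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,bm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=red]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{pro}{Proposition}
\newtheorem{lem}{Lemma}
\newtheorem{assumption}{Assumption}
\newtheorem{definition}{Definition}
\theoremstyle{remark}
\newtheorem{rem}{Remark}

\newcommand{\ba}{\mathbf{a}}\newcommand{\bA}{\mathbf{A}}
\newcommand{\bg}{\mathbf{g}}\newcommand{\bh}{\mathbf{h}}
\newcommand{\bp}{\mathbf{p}}\newcommand{\bq}{\mathbf{q}}
\newcommand{\bu}{\mathbf{u}}\newcommand{\bv}{\mathbf{v}}
\newcommand{\bw}{\mathbf{w}}\newcommand{\bx}{\mathbf{x}}
\newcommand{\bz}{\mathbf{z}}\newcommand{\bd}{\mathbf{d}}
\newcommand{\bsig}{\bm{\sigma}}\newcommand{\btau}{\bm{\tau}}
\newcommand{\bbeta}{\bm{\beta}}
\newcommand{\calC}{\mathcal{C}}\newcommand{\calE}{\mathcal{E}}
\newcommand{\calK}{\mathcal{K}}\newcommand{\calN}{\mathcal{N}}
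\newcommand{\calP}{\mathcal{P}}\newcommand{\calQ}{\mathcal{Q}}
\newcommand{\calS}{\mathcal{S}}\newcommand{\calT}{\mathcal{T}}
\newcommand{\calU}{\mathcal{U}}\newcommand{\calX}{\mathcal{X}}
\newcommand{\oX}{\overline{\mathcal{X}}}
\newcommand{\Ann}{\mathbb{A}_\alpha^\beta}
\newcommand{\scrH}{\mathscr{H}}\newcommand{\sfP}{\mathsf{P}}
\newcommand{\E}{\mathbb{E}}\newcommand{\Prob}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\DeclareMathOperator{\sign}{sign}
\DeclareMathOperator{\dist}{dist}

\title{A Short Analysis of Projected Gradient Descent\\ for Quantized Compressed Sensing}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Chen and Yuan showed that projected gradient descent recovers signals in a star-shaped set from quantized sub-Gaussian measurements as accurately as Hamming distance minimization, up to logarithmic factors. We give a short proof of their main theorem. One deviation inequality, applied twice, replaces the orthogonal decomposition of the gradient, its three concentration bounds and the quantized embedding theorem. We need no lower bound on the separation probability and no conditional moments beyond the second. We also obtain the stated error of order $r\log^{1/2}(1/r)$, where the original argument yields $r\log(1/r)$. The entropy term in the sample size has to be amended, because the theorem as printed has a counterexample in the plane. For small $r$, the amendment costs only a constant factor for signals in a ball, and for the usual sparse and low-rank signals on the sphere.
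\end{abstract}

\section{Introduction}
Let $\calQ:\R\to\R$ be a quantizer with $L\ge2$ levels. It is constant on each of the cells
\[
(-\infty,b_1),\ [b_1,b_2),\ \dots,\ [b_{L-1},\infty)
\]
and increases by $\Delta$ at each threshold $b_j$. Here $\Delta$ is the smallest gap between thresholds, or $\Delta=2$ if $L=2$. A signal $\bx\in\R^n$ is observed through
\[
y_i=\calQ(\ba_i^\top\bx-\tau_i),\qquad i=1,\dots,m.
\]
The $\ba_i^\top$ are the rows of a random matrix $\bA$. The dithers $\tau_i$ are i.i.d.\ uniform on $[-\Lambda,\Lambda]$ and independent of $\bA$, with $\Lambda=0$ allowed. The signal is known to lie in
\[
\calX=\calK\cap\Ann,\qquad \Ann=\{\bu:\alpha\le\|\bu\|_2\le\beta\},
\]
where $\calK$ is closed and star-shaped, that is, $t\calK\subset\calK$ for $0\le t\le1$. This is the setting of Chen and Yuan \cite{CY}. It contains 1-bit compressed sensing on the sphere with Gaussian $\bA$ (1bCS), and the dithered 1-bit and multi-bit models on the ball with sub-Gaussian $\bA$ (D1bCS and DMbCS).

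For 1bCS of $k$-sparse signals, Jacques, Laska, Boufounos and Baraniuk \cite{JLBB} identified the optimal error $k/m$, up to logarithms, and proposed binary iterative hard thresholding. Friedlander, Jeong, Plan and Y{\i}lmaz \cite{FJPY} analyzed its normalized form through a \emph{restricted approximate invertibility condition} (RAIC). Matsumoto and Mazumdar \cite{MM} proved an RAIC sharp enough for the optimal rate. The main theorem of Chen and Yuan \cite[Theorem 5]{CY} extends this to projected gradient descent (PGD) in the general setting above. Its proof simplifies those of \cite{MM,CYphase} and relies on local embedding arguments in the tradition of \cite{PV,OR,DM}.

Later papers apply the RAIC to other problems with Gaussian designs \cite{CDXY,ABC,CM}, or start from the RAIC of \cite{MM} to study other algorithms \cite{MMu}. A subgradient increment bound of the same shape appears in \cite{CFTZ}, for unstructured or sparse parameters under a bounded conditional density. We know of no earlier proof in the generality of \cite[Theorem 5]{CY} other than the original one.

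\subsection{Main contributions}
As in \cite{MM,CY}, we reduce the RAIC to two tasks on a net. The first is to show that the gradient concentrates for a fixed pair of net points. The second is to count the measurements that change near a net point. We treat both with one inequality, Lemma \ref{lem:dev}.

Both tasks concern a small set of rows of $\bA$ selected by the data. Selection can inflate the marginals of a row by the square root of a logarithm. For the first task, \cite{CY} prevents this by assuming tail bounds conditional on selection, in three groups of directions. Our observation is that a Rademacher average of rows is $1$-Lipschitz in the Frobenius norm. A union bound over \emph{all} sets of rows then shows that the logarithm is added to the squared Gaussian width and does not multiply it (Lemma \ref{lem:rows}). Hence no conditional distribution has to be studied.

For the second task we bound the indicator of a changed measurement by a ramp. Lipschitz surrogates are familiar from margin bounds \cite{KP} and from quantized sensing \cite{PV,GS}. Our ramp has a different width in each row, proportional to the distance of that measurement from the thresholds. With this choice the count has no logarithmic loss. Table \ref{tab} compares the two proofs.

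\begin{table}[ht]
\centering\small
\caption{Ingredients of the two proofs. Here $\ell=\log((\Delta\vee\Lambda)/r)$.}\label{tab}
\medskip
\renewcommand\arraystretch{1.3}
\begin{tabular}{p{0.17\textwidth}p{0.43\textwidth}p{0.29\textwidth}}
\hline\hline
 & Chen and Yuan \cite{CY} & This paper\\\hline
Fixed pair & Orthogonal decomposition, three propositions, conditioning on the separating rows & Lemma \ref{lem:dev} for a truncation\\
Near a net point & Quantized embedding theorem & Lemma \ref{lem:dev} for a ramp\\
Hypotheses & Two-sided separation probability, conditional moments of all orders & Upper bound only, moments of orders one and two\\
Quoted tools & Talagrand's comparison, Bernstein, Chernoff, lemmas from \cite{DM,PVY} & Talagrand's comparison, Bousquet, symmetrization and contraction\\
Error obtained & $r\ell$ (stated as $r\sqrt\ell$; see Remark \ref{rem:log}) & $r\sqrt\ell$\\\hline
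\end{tabular}
\end{table}

Theorem \ref{thm:main} has all the conclusions of \cite[Theorem 5]{CY}, under weaker assumptions on the design. Its sample size differs from the printed one in the entropy term. We use the entropy of the set on which the RAIC is asserted, as the original proof does, and we add $\ell$ to it. Remark \ref{rem:printed} shows when the printed statement follows. It cannot follow in every case, since it is false in general (Proposition \ref{pro:false}).

\subsection{Notation}
We write $\omega(\calU)=\E\sup_{\bu\in\calU}\bg^\top\bu$ for the Gaussian width, where $\bg$ is standard Gaussian. Nets are subsets of the set they cover, and $\scrH(\calU,r)$ is the logarithm of the smallest size of an $r$-net of $\calU$. The Euclidean projection onto $\calU$ is $\calP_{\calU}$. Given an accuracy $r>0$, put
\[
D=\Delta\vee\Lambda,\qquad \ell=\log\frac Dr,\qquad s=\frac{mr}{D}=me^{-\ell},\qquad \oX=(2\calK)\cap\Ann,
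\]
\[
\calK_{(r)}=(\calK-\calK)\cap r\mathbb B_2^n,\qquad \calT=r^{-1}\calK_{(r)},\qquad \|\bu\|_*=\sup_{\bw\in\calT}\bw^\top\bu .
\]
The set $\calT$ is symmetric and lies in the unit ball, so $\|\cdot\|_*$ is a seminorm bounded by $\|\cdot\|_2$. The signs $\xi_1,\dots,\xi_m$ are i.i.d.\ Rademacher and independent of $(\bA,\btau)$. Constants $C,c$ and those implicit in $\lesssim$ depend only on the constants $C_0,c^{(i)},\bar c$ in our assumptions. The labels $c^{(i)},\varepsilon^{(i)}$ agree with \cite{CY}.

Section \ref{sec:pgd} states the results, Section \ref{sec:models} discusses concrete models, and Section \ref{sec:concl} concludes. The proofs are in the appendix, which ends with the textbook inequalities that we quote.

\section{Projected Gradient Descent}\label{sec:pgd}
When the signal is $\bv$, a subgradient of the one-sided $\ell_1$-loss at $\bu$ is
\[
\bh(\bu,\bv)=\frac1m\sum_{i=1}^m\big(\calQ(\ba_i^\top\bu-\tau_i)-\calQ(\ba_i^\top\bv-\tau_i)\big)\ba_i .
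\]
The algorithm of \cite{CY}, with step size $\eta$, is
\begin{equation}\label{eq:pgd}
\bx^{(t+1)}=\calP_{\Ann}\Big(\calP_{\calK}\big(\bx^{(t)}-\eta\,\bh(\bx^{(t)},\bx)\big)\Big).
\end{equation}
Ties are broken arbitrarily, except that $\calP_{\Ann}(0)$ is chosen in $\calK$.

\subsection{Convergence via RAIC}
\begin{definition}[RAIC \cite{CY}]
For $\bm\mu=(\mu_1,\mu_2,\mu_3,\mu_4)$, put $F(\delta)=\mu_1\delta+\sqrt{\mu_2\delta}+\mu_3$. The $(\oX,\bm\mu)$-RAIC holds at scale $r$ if
\[
\|\bu-\bv-\eta\,\bh(\bu,\bv)\|_*\le F(\|\bu-\bv\|_2)\qquad\text{for all }\bu,\bv\in\oX\text{ with }\|\bu-\bv\|_2\le\mu_4 .
\]
\end{definition}
Let $\kappa_\alpha=1$ if $\alpha=0$, and $\kappa_\alpha=2$ otherwise.

\begin{theorem}[RAIC implies convergence]\label{thm:conv}
Suppose that the RAIC holds with $\mu_1\le0.49/\kappa_\alpha$, $\mu_3\ge r$ and $\rho:=40000\mu_2+400\mu_3\le\mu_4$. If $\alpha>0$ and $\calK$ is not a cone, suppose also that $F(\mu_4)\le\alpha/4$. Then, for all $\bx,\bx^{(0)}\in\calX$ with $\|\bx^{(0)}-\bx\|_2\le\mu_4$ and all $t\ge0$,
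\[
\|\bx^{(t)}-\bx\|_2\le0.99^t\mu_4+\rho .
\]
If moreover $\mu_1\le\sqrt{\mu_2/\mu_4}$, then $\|\bx^{(t)}-\bx\|_2\le\mu_4^{2^{-t}}\rho^{1-2^{-t}}$.
\end{theorem}
\begin{proof}
This is the deterministic argument of \cite{CY} with a simpler recursion. See Appendix \ref{app:conv}.
\end{proof}

\subsection{A Short Approach to RAIC}
Let $\sigma_i(\bu,\bv)\in\{0,\pm1\}$ be the sign of $\calQ(\ba_i^\top\bu-\tau_i)-\calQ(\ba_i^\top\bv-\tau_i)$, with value $0$ when the two agree. The vector $\bsig(\bu,\bv)$ has $\|\bsig(\bu,\bv)\|_0$ nonzero entries. Define the separation probability and the margin by
\[
\sfP_{\bu,\bv}=\Prob\big(\sigma_1(\bu,\bv)\ne0\big),\qquad d_i(\bu)=\min_j|\ba_i^\top\bu-\tau_i-b_j| .
\]
Our first three assumptions are Assumptions 1, 2 and 8 of \cite{CY}.

\begin{assumption}[Sensing vectors]\label{a:sg}
The $\ba_i$ are i.i.d., $\E\ba_i\ba_i^\top=\mathbf I_n$, and $\|\ba_i\|_{\psi_2}\le C_0$. The last condition means that $\E\exp((\ba_i^\top\bw)^2/C_0^2)\le2$ for all unit vectors $\bw$.
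\end{assumption}
\begin{assumption}[Small-ball probability]\label{a:ball}
$\Prob(d_1(\bu)\le t)\le c^{(1)}t/D$ for all $\bu\in\Ann$ and $t>0$.
\end{assumption}
\begin{assumption}[Separation probability]\label{a:sep}
$\sfP_{\bu,\bv}\le c^{(9)}\|\bu-\bv\|_2/D$ for all $\bu,\bv\in\Ann$.
\end{assumption}
\begin{assumption}[Two moments]\label{a:mom}
For all $\bp,\bq\in\oX$ with $\|\bp-\bq\|_2\le2\mu_4$ and all unit vectors $\bw$,
\[
\big\|D\,\E[\sigma_1(\bp,\bq)\ba_1]-c^{(6)}(\bp-\bq)\big\|_2\le\bar\varepsilon\|\bp-\bq\|_2,
\qquad
\E\big[\sigma_1(\bp,\bq)^2(\ba_1^\top\bw)^2\big]\le\bar c\,\sfP_{\bp,\bq}.
\]
\end{assumption}

\begin{rem}\label{rem:mom}
Assumptions 5--7 of \cite{CY} imply Assumption \ref{a:mom}. They are stated along $\bbeta_1=(\bp-\bq)/\|\bp-\bq\|_2$, a unit vector $\bbeta_2\perp\bbeta_1$, and every unit vector $\bbeta_3$ orthogonal to both. Note that $\sigma_1=\sign(\ba_1^\top\bbeta_1)$ whenever $\sigma_1\ne0$. Their conditions on the mean therefore bound the three components of $D\,\E[\sigma_1\ba_1]-c^{(6)}(\bp-\bq)$ by $\varepsilon^{(2)},\varepsilon^{(3)},\varepsilon^{(4)}$ times $\|\bp-\bq\|_2$. Their moment conditions of order two bound $\E[\sigma_1^2(\ba_1^\top\bbeta_j)^2]$ by $c^{(5)},c^{(7)},2(c^{(8)})^2$ times $\sfP_{\bp,\bq}$. By the triangle and Cauchy--Schwarz inequalities, we may take
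\[
\bar\varepsilon=\varepsilon^{(2)}+\varepsilon^{(3)}+\varepsilon^{(4)},\qquad \bar c=c^{(5)}+c^{(7)}+2(c^{(8)})^2 .
\]
\end{rem}

\subsubsection{Gradient clipping}
Fix a smallest $r$-net $\calN_r$ of $\oX$. The clipped gradient of \cite{CY} is
\[
\hat\bh(\bu,\bv)=\frac\Delta m\bA^\top\bsig(\bu,\bv).
\]
It equals $\bh(\bu,\bv)$ when $L=2$. For general $L$ we keep Assumption 4 of \cite{CY}.

\begin{assumption}[Clipping error]\label{a:clip}
We have
\begin{align*}
\|\bh(\bp,\bq)-\hat\bh(\bp,\bq)\|_*&\le\tfrac\Delta D\big(\varepsilon^{(1)}\|\bp-\bq\|_2+c^{(3)}r\big)
&&\text{if }\bp,\bq\in\calN_r,\ \|\bp-\bq\|_2\le2\mu_4,\\
\|\bh(\bp,\bq)-\hat\bh(\bp,\bq)\|_*&\le\tfrac\Delta D\,c^{(4)}r
&&\text{if }\bp,\bq\in\oX,\ \|\bp-\bq\|_2\le r.
\end{align*}
\end{assumption}
This is a condition on the realization of $(\bA,\btau)$, and we use it only deterministically. If it can fail, its failure probability is added to that of Theorem \ref{thm:main}.

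\subsubsection{Concentration bounds}
Throughout this subsection, Assumption \ref{a:sg} holds, $\ell\ge1$, and
\begin{equation}\label{eq:s}
s\ge2\big(\omega^2(\calT)+\ell\big).
\end{equation}
In particular $s\ge2$. The first lemma controls sets of rows that may be chosen after seeing the data. Its second part is a form of the order-statistics estimate in \cite{DM}, and it comes from the same union bound as the first.

\begin{lem}[Arbitrary sets of rows]\label{lem:rows}
(a) For every set $I\subset[m]$ that is a function of $(\bA,\btau)$,
\[
\E\Big\|\sum_{i\in I}\xi_i\ba_i\Big\|_*\lesssim\sqrt{s\,\E|I|}+1 .
\]
(b) Let $B=C\sqrt\ell$ with $C$ large enough. With probability at least $1-4e^{-2s}$, the following event $\calE$ occurs:
\[
\|\bA^\top\bsig\|_*\le B(\|\bsig\|_0+s)\qquad\text{for all }\bsig\in\{0,\pm1\}^m .
\]
\end{lem}

In the next lemma, $\nu$ plays the role of the number of rows that matter.

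\begin{lem}[Deviation inequality]\label{lem:dev}
Let $0\in\calS\subset\calT$ and $M\ge1$. Let $f_i=f(\ba_i,\tau_i;\cdot):\R\to[-M,M]$ be $W_i$-Lipschitz, where $W_i=W(\ba_i,\tau_i)\in[0,1]$. Suppose that
\[
m\,\Prob(W_1>\theta)\le\nu/\theta\quad(0<\theta<1),\qquad m\,\E f_1(\ba_1^\top\bw)^2\le\nu\quad(\bw\in\calS).
\]
Then, with probability at least $1-e^{-4s}$,
\[
\sup_{\bw\in\calS}\Big|\sum_{i=1}^m\big(f_i(\ba_i^\top\bw)-\E f_i(\ba_i^\top\bw)\big)\Big|\lesssim\sqrt{s\nu}+Ms .
\]
\end{lem}
\begin{proof}
Both lemmas are proved in Appendix \ref{app:lem}.
\end{proof}

From now on $\eta=D/(c^{(6)}\Delta)$. The two applications of Lemma \ref{lem:dev} are as follows.

\begin{pro}[A fixed pair]\label{pro:pair}
Under Assumptions \ref{a:sep} and \ref{a:mom}, fix $\bp,\bq\in\oX$ with $\|\bp-\bq\|_2\le2\mu_4$. On $\calE$, outside an event of probability at most $e^{-4s}$,
\[
\|\bp-\bq-\eta\,\hat\bh(\bp,\bq)\|_*\le\frac{\bar\varepsilon}{c^{(6)}}\|\bp-\bq\|_2+C\sqrt{r\|\bp-\bq\|_2}+Cr\sqrt\ell .
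\]
\end{pro}
\begin{proof}
We truncate $\ba_i^\top\bw$ at level $B$ and take $\nu$ of order $m\sfP_{\bp,\bq}$. See Appendix \ref{app:pair}.
\end{proof}

\begin{pro}[Near a fixed point]\label{pro:local}
Under Assumptions \ref{a:ball} and \ref{a:sep}, suppose that $r\sqrt\ell\le\beta$ and fix $\bz\in\oX$. With probability at least $1-e^{-3s}$,
\[
\|\bsig(\bu,\bz)\|_0\lesssim s\qquad\text{for all }\bu\in\oX\text{ with }\|\bu-\bz\|_2\le r .
\]
\end{pro}
\begin{proof}
We use a ramp and take $\nu$ of order $s$. See Appendix \ref{app:local}.
\end{proof}

\subsubsection{RAIC and Main Theorem}
\paragraph{Auxiliary assumptions for Theorem \ref{thm:main}:}
Put $\mu_1=(\varepsilon^{(1)}+\bar\varepsilon)/c^{(6)}$. For a small constant $c>0$, assume that
\begin{equation}\label{eq:aux1}
\mu_1\le0.49/\kappa_\alpha,\qquad r\le D/e,\qquad r\sqrt\ell\le\min\{c\mu_4,\beta\}.
\end{equation}
If $\alpha>0$ and $\calK$ is not a cone, assume also that
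\begin{equation}\label{eq:aux2}
\mu_1\le0.24\alpha/\mu_4,\qquad \sqrt{r\mu_4}+r\sqrt\ell\le c\alpha .
\end{equation}
The conditions on $r$ spell out the requirement in \cite{CY} that $r$ be small enough. The conditions on $\mu_1$ are those of \cite{CY}, whose $\mu_1$ is no smaller than ours: it has $5\varepsilon^{(4)}$ in place of $\varepsilon^{(4)}$.

\begin{theorem}[Main Theorem]\label{thm:main}
Let Assumptions \ref{a:sg}--\ref{a:clip} and the auxiliary assumptions hold, let $\eta=D/(c^{(6)}\Delta)$, and suppose that
\begin{equation}\label{eq:m}
m\ge2D\left(\frac{\omega^2(\calK_{(r)})}{r^3}+\frac{\scrH(\oX,r)+\ell}{r}\right).
\end{equation}
Then, with probability at least $1-\exp(-mr/D)$, the $(\oX,\bm\mu)$-RAIC holds at scale $r$ with
\[
\bm\mu=\big(\mu_1,\ C_3r,\ C_4r\sqrt\ell,\ \mu_4\big).
\]
On this event, the following hold for all $\bx,\bx^{(0)}\in\calX$ with $\|\bx^{(0)}-\bx\|_2\le\mu_4$ and all $t\ge0$.
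\begin{itemize}
\item (Linear convergence) The iterates \eqref{eq:pgd} satisfy $\|\bx^{(t)}-\bx\|_2\le0.99^t\mu_4+C_5r\sqrt\ell$.
\item (Faster convergence) If $\mu_1\le\sqrt{C_3r/\mu_4}$, then $\|\bx^{(t)}-\bx\|_2\le\mu_4^{2^{-t}}(C_5r\sqrt\ell)^{1-2^{-t}}$.
\end{itemize}
\end{theorem}
\begin{proof}
We apply Propositions \ref{pro:pair} and \ref{pro:local} on $\calN_r$. See Appendix \ref{app:main}.
\end{proof}

\begin{rem}[The exponent of the logarithm]\label{rem:log}
The proof of \cite[Proposition 1]{CY} bounds the number of changed measurements by $O(mr''/D)$, where $r''\asymp r\sqrt\ell$. It ends with an error of order $r''\log^{1/2}(D/r'')$, which is $r\ell$. The count $O(mr/D)$ in Proposition \ref{pro:local} is what gives the stated $r\sqrt\ell$.
\end{rem}

\begin{rem}[The printed sample size]\label{rem:printed}
In \cite[Theorem 5]{CY}, the sample size and the failure probability are
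\begin{equation}\label{eq:printed}
m\ge C_1D\left(\frac{\omega^2(\calK_{(r)})}{r^3}+\frac{\scrH(\calX,r/2)}{r}\right)
\qquad\text{and}\qquad\exp\big(-c_2\scrH(\calX,r)\big).
\end{equation}
This version follows from Theorem \ref{thm:main} whenever $\scrH(\oX,r)+\ell\lesssim\scrH(\calX,r/2)$. In particular it holds, with $C_1=6$ and $c_2=1$, if both of the following conditions are met.
\begin{itemize}
\item \emph{$\calK$ is a cone, or $\alpha=0$.} Then $\scrH(\oX,r)\le\scrH(\calX,r/2)$. For a cone this holds because $\oX=\calX$. For $\alpha=0$ we have $\oX\subset2\calX$, and doubling an $(r/2)$-net of $\calX$ and projecting it onto $\beta\mathbb B_2^n$ gives an $r$-net of $\oX$.
\item \emph{$\calX$ has a connected subset of diameter at least $\sqrt{rD}$.} Covering it takes at least $\sqrt{D/r}$ balls of radius $r/2$, so $\ell\le2\scrH(\calX,r/2)$.
\end{itemize}
The second condition holds for all small $r$ unless $\calX$ is totally disconnected.
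\end{rem}

\section{Instantiation for Specific Models}\label{sec:models}
The assumptions of \cite{CY}, and hence ours, are checked for 1bCS, D1bCS and DMbCS in \cite[Section 4]{CY}. We do not repeat those computations, or the separate analysis of the initial iterations in DMbCS.

\paragraph{Dithered models.} Here $\alpha=0$, and $\calX$ contains a segment unless $\calX=\{0\}$. For small $r$, Remark \ref{rem:printed} gives the printed statement for every $\calK$.

\paragraph{1bCS.} For $k$-sparse vectors with $k\ge2$ and for low-rank matrices, $\calK$ is a cone and $\calX$ contains a circle, so Remark \ref{rem:printed} applies again. For $\calK=\sqrt k\,\mathbb B_1^n$, passing from $\calX$ to $\oX$ replaces $k$ by $4k$, and the rate $\widetilde O((k/m)^{1/3})$ is unchanged. For an arbitrary star-shaped set, however, \eqref{eq:printed} is not enough.

\begin{pro}\label{pro:false}
Consider 1bCS with $n=2$ and $\calK=\frac12\mathbb B_2^2\cup[-\mathbf e_1,\mathbf e_1]$. Whatever the constants, the RAIC assertion of \cite[Theorem 5]{CY} fails under \eqref{eq:printed} for all small $r$.
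\end{pro}
\begin{proof}
The hypotheses hold with $\mu_1=0$ and $\mu_4=2$ \cite[Section 4.1]{CY}. We have $\calX=\{\pm\mathbf e_1\}$, $\oX=\mathbb S^1$ and $\|\cdot\|_*=\|\cdot\|_2$. Thus \eqref{eq:printed} allows $m=\lceil C/r\rceil$ and promises success with probability at least $1-2^{-c_2}$.

The largest gap among $m$ uniform points on a circle of length $\pi$ is asymptotic to $\pi\log m/m$ in probability \cite{Holst}. Apply this to the directions of the lines $\ba_i^\perp$. With probability tending to one as $r\to0$, there are $\bu,\bv\in\mathbb S^1$ with $\bh(\bu,\bv)=0$ and $\|\bu-\bv\|_2=\log m/m\asymp r\ell$. The RAIC would force $\|\bu-\bv\|_2\le\mu_2+2\mu_3=O(r\sqrt\ell)$. So the probability that it holds tends to zero.
\end{proof}

\section{Conclusion}\label{sec:concl}
Both probabilistic steps in the analysis of PGD follow from a bound on Rademacher averages over arbitrary sets of rows. This removes the need for conditional tail estimates and yields the error $r\sqrt\ell$. Proposition \ref{pro:false} shows that some change in the printed entropy term is necessary. We have not determined whether the summand $\ell$ in \eqref{eq:m} is still needed once $\oX$ replaces $\calX$, or whether the two convergence bounds alone hold under \eqref{eq:printed} outside the cases of Remark \ref{rem:printed}.

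\appendix
\section{The Proof of Theorem \ref{thm:conv} (RAIC Implies Convergence)}\label{app:conv}
Write $\delta_t=\|\bx^{(t)}-\bx\|_2$. We show by induction that $\bx^{(t)}\in\oX$ and $\delta_t\le\mu_4$. This holds for $t=0$ because $\calX\subset\oX$.

Given the claim for $t$, put $\bz=\bx^{(t)}-\eta\,\bh(\bx^{(t)},\bx)$ and $\bd=\calP_{\calK}(\bz)-\bx$. Since $\bx\in\calK$, we have $\|\bz-\bx-\bd\|_2\le\|\bz-\bx\|_2$, that is, $\|\bd\|_2^2\le2\bd^\top(\bz-\bx)$. If $\|\bd\|_2>r$, then $\bd/\|\bd\|_2\in\calT$ because $\calK-\calK$ is star-shaped. Hence, as in \cite{PVY},
\[
\|\bd\|_2\le\max\{r,2\|\bz-\bx\|_*\}\le2F(\delta_t).
\]
Projection onto $\Ann$ is nonexpansive if $\alpha=0$. In general it moves $\calP_{\calK}(\bz)$ by at most $\|\bd\|_2$, since $\bx\in\Ann$. Using $4\sqrt{\mu_2\delta_t}\le0.01\delta_t+400\mu_2$, we get
\begin{equation}\label{eq:rec}
\delta_{t+1}\le2\kappa_\alpha F(\delta_t)\le0.98\delta_t+4\sqrt{\mu_2\delta_t}+4\mu_3\le0.99\delta_t+0.01\rho\le\mu_4 .
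\end{equation}
The projection onto $\Ann$ is a rescaling, so $\bx^{(t+1)}\in\calK$ if $\calK$ is a cone or $\alpha=0$. Otherwise $\|\calP_{\calK}(\bz)\|_2\ge\alpha-2F(\mu_4)\ge\alpha/2$, so the rescaling factor is at most $2$. In all cases $\bx^{(t+1)}\in\oX$, which completes the induction.

Iterating \eqref{eq:rec} gives the first bound. If $\mu_1\le\sqrt{\mu_2/\mu_4}$, then $\mu_1\delta_t\le\sqrt{\mu_2\delta_t}$, and so
\[
\delta_{t+1}\le8\sqrt{\mu_2\delta_t}+4\mu_3\le0.04\sqrt{\rho\delta_t}+0.01\rho .
\]
Thus $\delta_{t+1}\vee\rho\le\sqrt{\rho(\delta_t\vee\rho)}$. Iterating from $\delta_0\vee\rho\le\mu_4$ gives the second bound. \qed

\section{The Proofs of Lemmas \ref{lem:rows}--\ref{lem:dev} (Deviation Inequality)}\label{app:lem}
\begin{proof}[Proof of Lemma \ref{lem:rows}]
Fix $\bsig\in\{0,\pm1\}^m$ with support $I$ of size $k\ge1$. Regard the submatrix $\bA_I$ as a vector in $\R^{kn}$. Its rows are independent, so $\|\bA_I-\E\bA_I\|_{\psi_2}\lesssim1$ \cite[Proposition 2.6.1 and Lemma 2.6.8]{V}. Isotropy gives $\|\E\bA_I\|_F\le\sqrt k$. Consider two seminorms of $\bA_I$:
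\[
\Phi_I=\E_\xi\Big\|\sum_{i\in I}\xi_i\ba_i\Big\|_*,\qquad
\Psi_{\bsig}=\frac1{\sqrt k}\Big\|\sum_{i\in I}\sigma_i\ba_i\Big\|_* .
\]
Both are at most $\|\bA_I\|_F$: the first because $\E_\xi\|\sum_{i\in I}\xi_i\ba_i\|_2^2=\|\bA_I\|_F^2$, and the second by Cauchy--Schwarz. For standard Gaussian rows, their means are $\sqrt k\,\omega(\calT)$ and $\omega(\calT)$.

Apply Lemma \ref{lem:tal} to both seminorms of $\bA_I-\E\bA_I$, with $k\ell+2s+t$ in place of $t$. We can take a union bound over all $\bsig$, because
\[
\sum_{\bsig}e^{-\ell\|\bsig\|_0}=(1+2e^{-\ell})^m\le e^{2s}.
\]
By \eqref{eq:s}, with probability at least $1-4e^{-t}$ we have, for all nonzero $\bsig$ at once,
\[
\Phi_I\le C(\sqrt{ks}+\sqrt t),\qquad \Psi_{\bsig}\le C\sqrt{k\ell+s+t}.
\]
Integrating the first bound over $t$ gives $\E\max_{I\subset[m]}(\Phi_I-C\sqrt{s|I|})_+\lesssim1$. Part (a) follows by Jensen's inequality. The second bound with $t=2s$ gives $\|\bA^\top\bsig\|_*\lesssim\sqrt{k(k\ell+3s)}\lesssim\sqrt\ell\,(k+s)$, which is (b).
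\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:dev}]
Write $W_i=\int_0^1\mathbf 1(W_i>\theta)\,d\theta$, as in the classical multiplier inequality \cite[Chapter 10]{LT}. Lemma \ref{lem:rows}(a) gives
\[
\E\Big\|\sum_i\xi_iW_i\ba_i\Big\|_*\lesssim\int_0^1\Big(\sqrt{s\nu/\theta}+1\Big)d\theta=2\sqrt{s\nu}+1 .
\]
Let $Z$ be the supremum in the statement. Apply Lemma \ref{lem:emp}(a). Then, given $(\bA,\btau)$, apply Lemma \ref{lem:emp}(b) to $\varphi_i(y)=f_i(y/W_i)-f_i(0)$, with $\varphi_i=0$ if $W_i=0$. This yields
\[
\E Z\le2\,\E\Big|\sum_i\xi_if_i(0)\Big|+4\,\E\Big\|\sum_i\xi_iW_i\ba_i\Big\|_*\lesssim\sqrt{s\nu}+1,
\]
where the first term is at most $2\sqrt\nu$ because $0\in\calS$. Lemma \ref{lem:emp}(c) with $t=4s$ finishes the proof.
\end{proof}

\section{The Proofs of Propositions \ref{pro:pair}--\ref{pro:local} (Two Applications)}
\subsection{The Proof of Proposition \ref{pro:pair} (A Fixed Pair)}\label{app:pair}
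Write $\bsig=\bsig(\bp,\bq)$, and let $\chi(y)$ be the point of $[-B,B]$ nearest to $y$. Apply Lemma \ref{lem:dev} with
\[
f_i=\sigma_i\chi,\qquad W_i=|\sigma_i|,\qquad\calS=\calT,\qquad M=B,\qquad\nu=(1+\bar c)\,m\sfP_{\bp,\bq}.
\]
Its second-moment condition holds by Assumption \ref{a:mom}.

To remove the truncation, note that $|y-\chi(y)|=(|y|-B)_+$. For $\bw\in\calT$, put $\sigma_i'=\sign(\ba_i^\top\bw)\mathbf 1(|\ba_i^\top\bw|>B)$. On $\calE$,
\[
\sum_i(|\ba_i^\top\bw|-B)_+=\bw^\top\bA^\top\bsig'-B\|\bsig'\|_0\le Bs .
\]
By Cauchy--Schwarz, the expectation of this sum is at most $m\,\Prob(|\ba_1^\top\bw|>B)^{1/2}$. That is at most $\sqrt2\,s$, since we may assume $B^2\ge2C_0^2\ell$. Therefore
\[
\big\|\bA^\top\bsig-m\,\E[\sigma_1\ba_1]\big\|_*\lesssim\sqrt{sm\sfP_{\bp,\bq}}+s\sqrt\ell .
\]
Multiplying by $D/(c^{(6)}m)$ and using Assumption \ref{a:sep}, we obtain
\[
\eta\,\|\hat\bh(\bp,\bq)-\E\hat\bh(\bp,\bq)\|_*\lesssim\sqrt{r\|\bp-\bq\|_2}+r\sqrt\ell .
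\]
Finally, Assumption \ref{a:mom} gives $\|\bp-\bq-\eta\,\E\hat\bh(\bp,\bq)\|_2\le\bar\varepsilon\|\bp-\bq\|_2/c^{(6)}$. \qed

\subsection{The Proof of Proposition \ref{pro:local} (Near a Fixed Point)}\label{app:local}
Split $\{\bu\in\oX:\|\bu-\bz\|_2\le r\}$ into at most $2\sqrt\ell+1\le e^s$ slices, on each of which $\|\bu\|_2$ varies by at most $r/\sqrt\ell$. It suffices to treat one nonempty slice $\calC$ with failure probability $e^{-4s}$. Fix $\bp\in\calC$. Since $\calC\subset2\calK$ has diameter at most $2r$, the set $\calS=(\calC-\bp)/(2r)$ satisfies $0\in\calS\subset\calT$.

\paragraph{The ramp.} Let $J_i$ be the quantization cell containing $\zeta_i=\ba_i^\top\bp-\tau_i$, and let $d_i=d_i(\bp)=\dist(\zeta_i,J_i^c)$. Define
\[
g_i(y)=\left(1-\frac{2\dist(\zeta_i+2ry,\,J_i^c)}{d_i\vee r}\right)_+,\qquad
f_i=\frac{g_i+|\sigma_i(\bp,\bz)|}{4}.
\]
Then $0\le f_i\le1$, and $f_i$ is Lipschitz with constant $W_i=r/(d_i\vee r)$. By Assumption \ref{a:ball}, $m\,\Prob(W_1>\theta)\le c^{(1)}s/\theta$.

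Let $\bu\in\calC$ and $\bw=(\bu-\bp)/(2r)$. If $\sigma_i(\bu,\bp)\ne0$, then $g_i(\ba_i^\top\bw)=1$. Hence
\begin{equation}\label{eq:count}
\|\bsig(\bu,\bz)\|_0\le\|\bsig(\bu,\bp)\|_0+\|\bsig(\bp,\bz)\|_0\le4\sum_if_i(\ba_i^\top\bw).
\end{equation}

\paragraph{Its mean.} Put $\bv=2\bu-\bp$. Suppose that $d_i>r$ and $\sigma_i(\bp,\bv)=0$. Then the interval $J_i$ contains both $(\zeta_i-d_i,\zeta_i+d_i)$ and $\ba_i^\top\bv-\tau_i$. Taking midpoints gives $\dist(\ba_i^\top\bu-\tau_i,J_i^c)\ge d_i/2$, so $g_i(\ba_i^\top\bw)=0$. By Assumptions \ref{a:ball} and \ref{a:sep}, it follows that
\[
4\,\E f_1(\ba_1^\top\bw)\le\sfP_{\bp,\bz}+\Prob(d_1\le r)+\sfP_{\bp,\bv}\le Cr/D+\sfP_{\bp,\bv}.
\]
The point $\bv$ may lie outside $\Ann$, but the slicing keeps it close. Indeed, $\|\bv\|_2\ge2\|\bu\|_2-\|\bp\|_2\ge\alpha-r/\sqrt\ell$. Also, since $r\sqrt\ell\le\beta$,
\[
\|\bv\|_2^2=2\|\bu\|_2^2-\|\bp\|_2^2+2\|\bu-\bp\|_2^2\le\beta^2+\frac{2\beta r}{\sqrt\ell}+8r^2\le\Big(\beta+\frac{5r}{\sqrt\ell}\Big)^2 .
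\]
So there is $\bv'\in\Ann$ with $\|\bv-\bv'\|_2\le5r/\sqrt\ell$, and then $\|\bp-\bv'\|_2\le9r$. By Assumptions \ref{a:sep}, \ref{a:ball} and \ref{a:sg}, in this order,
\[
\sfP_{\bp,\bv}\le\sfP_{\bp,\bv'}+\Prob\big(d_1(\bv')\le5C_0r\big)+\Prob\big(|\ba_1^\top(\bv-\bv')|>5C_0r\big)
\le\big(9c^{(9)}+5C_0c^{(1)}+2\big)\frac rD .
\]
We have shown that $m\,\E f_1(\ba_1^\top\bw)^2\le m\,\E f_1(\ba_1^\top\bw)\lesssim s$ for all $\bw\in\calS$. Lemma \ref{lem:dev} with $\nu=Cs$ and $M=1$ now bounds the right side of \eqref{eq:count} by $O(s)$, uniformly over $\calC$. \qed

\section{The Proof of Theorem \ref{thm:main} (Main Result)}\label{app:main}
Condition \eqref{eq:m} gives \eqref{eq:s} and $|\calN_r|\le e^s$. Work on the event where $\calE$ occurs, Proposition \ref{pro:pair} holds for all pairs in $\calN_r$ at distance at most $2\mu_4$, and Proposition \ref{pro:local} holds for all points of $\calN_r$. Its complement has probability at most
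\[
4e^{-2s}+e^{2s}e^{-4s}+e^se^{-3s}=6e^{-2s}\le e^{-s}.
\]
Let $\bu,\bv\in\oX$ with $\|\bu-\bv\|_2\le\mu_4$, and choose $\bp,\bq\in\calN_r$ within distance $r$ of $\bu,\bv$ respectively. Then $\|\bp-\bq\|_2\le\|\bu-\bv\|_2+2r\le2\mu_4$. The identity $\bh(\bu,\bv)=\bh(\bu,\bp)+\bh(\bp,\bq)-\bh(\bv,\bq)$ and Assumption \ref{a:clip} give
\begin{align*}
\|\bu-\bv-\eta\,\bh(\bu,\bv)\|_*\le{}&\|\bp-\bq-\eta\,\hat\bh(\bp,\bq)\|_*+\eta\|\hat\bh(\bu,\bp)\|_*+\eta\|\hat\bh(\bv,\bq)\|_*\\
&+\frac{\varepsilon^{(1)}}{c^{(6)}}\|\bp-\bq\|_2+Cr .
\end{align*}
Proposition \ref{pro:pair} bounds the first term. By $\calE$ and Proposition \ref{pro:local},
\[
\eta\|\hat\bh(\bu,\bp)\|_*\le\frac{DB}{c^{(6)}m}\big(\|\bsig(\bu,\bp)\|_0+s\big)\lesssim r\sqrt\ell,
\]
and the same holds for $(\bv,\bq)$. Using $\|\bp-\bq\|_2\le\|\bu-\bv\|_2+2r$ and $\mu_1\le1$, we conclude that
\[
\|\bu-\bv-\eta\,\bh(\bu,\bv)\|_*\le\mu_1\|\bu-\bv\|_2+\sqrt{C_3r\|\bu-\bv\|_2}+C_4r\sqrt\ell
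\]
for some $C_3,C_4\ge1$. This is the RAIC.

With $C_5=40000C_3+400C_4$, we have $\rho\le C_5r\sqrt\ell$. For $c$ small enough, \eqref{eq:aux1} gives $\rho\le\mu_4$, and \eqref{eq:aux2} gives $F(\mu_4)\le\alpha/4$ when this is required. Both convergence bounds now follow from Theorem \ref{thm:conv}. \qed

\section{Technical Lemmas}
\begin{lem}[Talagrand's comparison inequality; see {\cite[Section 8.6, Exercise 8.6.5]{V}}]\label{lem:tal}
Let $\mathbf X\in\R^N$ be a random vector with $\|\mathbf X\|_{\psi_2}\le K$, and let $\Phi$ be a seminorm on $\R^N$ with $\Phi\le\|\cdot\|_2$. For an absolute constant $C$ and every $t\ge0$,
\[
\Prob\big(\Phi(\mathbf X)>CK(\E\Phi(\bg)+\sqrt t)\big)\le2e^{-t}.
\]
\end{lem}
This is the usual tail bound for $\sup_{\bw\in\calU}\bw^\top\mathbf X$, applied to the symmetric set $\calU\subset\mathbb B_2^N$ whose support function is $\Phi$.

\begin{lem}[Empirical processes]\label{lem:emp}
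Let $X_1,\dots,X_m$ be i.i.d., and let $\mathcal F$ be a countable class of functions with $|f|\le M$ and $m\,\E f(X_1)^2\le\nu$. Put $Z=\sup_{f\in\mathcal F}|\sum_i(f(X_i)-\E f(X_i))|$.
\begin{itemize}
\item[(a)] (Symmetrization \cite[Lemma 11.4]{BLM}) $\E Z\le2\,\E\sup_{f\in\mathcal F}|\sum_i\xi_if(X_i)|$.
\item[(b)] (Contraction \cite[Theorem 4.12]{LT}) If $\calU\subset\R^m$ is bounded and the $\varphi_i:\R\to\R$ are $1$-Lipschitz with $\varphi_i(0)=0$, then $\E\sup_{\bu\in\calU}|\sum_i\xi_i\varphi_i(u_i)|\le2\,\E\sup_{\bu\in\calU}|\sum_i\xi_iu_i|$.
\item[(c)] (Bousquet's inequality \cite[Theorem 12.5]{BLM}) For $t>0$, with probability at least $1-e^{-t}$,
\[
Z\le\E Z+\sqrt{2t(\nu+4M\,\E Z)}+\tfrac23Mt\le2\,\E Z+\sqrt{2t\nu}+3Mt .
\]
\end{itemize}
\end{lem}
The functions in Lemma \ref{lem:dev} are continuous in $\bw$, so we may restrict $\bw$ to a countable dense subset of $\calS$.

\end{document}
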